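\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\LL}{\mathrm{L}}
\newcommand{\MM}{\mathrm{M}}
\newcommand{\NN}{\mathrm{N}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short proof for chip-firing on invertible matrices]
{A short proof of the Guzm\'an--Klivans theorem on chip-firing for
invertible matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guzm\'an and Klivans showed that chip-firing on an invertible integer
matrix has exactly one critical and one superstable configuration in each
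equivalence class, the latter being the unique energy minimizer. We derive
all of these statements from a single elementary lemma.
\end{abstract}

\maketitle

\section{Introduction}

In chip-firing on a graph with a sink, a vertex fires by subtracting a
column of the reduced Laplacian from a vector of chips, and the move is
permitted if the vector stays non-negative. Each class of the cokernel of
the reduced Laplacian has two distinguished representatives. One is the
critical configuration~\cite{Dhar}. The other is the superstable
configuration, which Baker and Shokrieh~\cite{BS} characterized as an energy
minimizer. These facts were carried over to $\MM$-matrices by
Gabrielov~\cite{gabe} and by Guzm\'an and Klivans~\cite{GK15}.

In~\cite{GK}, Guzm\'an and Klivans allow any invertible integer matrix
$\LL$, paired with any real $\MM$-matrix $\MM$ that determines which
configurations are valid. Their main result
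\cite[Theorems 3.5, 4.3, 5.5 and Corollary 4.4]{GK} is that \emph{each class
of $\operatorname{coker}(\LL)$ contains exactly one critical configuration
and exactly one energy minimizer, and the energy minimizers are precisely
the superstable configurations.} For criticality, they sketch why two
theorems of~\cite{gabe} remain true in this setting. For the rest, they use
a separate argument built on two lemmas of~\cite{GK15}, one on the positive
part of a firing vector and one expanding the energy. Later work on the
model~\cite{Benton,Cho} quotes the result from~\cite{GK}.

Here we obtain the whole result from Lemma~\ref{lem:main}, whose proof is
one rounding and one induction. The lemma says that a greedy descent finds
the greatest solution of a system of inequalities. Applied once, it gives
the critical configuration. Applied with signs reversed, it gives the energy
minimizing and superstable configuration. We need no prior theorem on
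termination or on the order of firings, no recurrence theory, and neither of
the two lemmas from~\cite{GK15}.

The ingredients are not new. The inductive step is the usual proof of the
least action principle, see~\cite{gabe}, \cite[Lemma 2.3]{FLP}
and~\cite{BL}. The reversed descent is the greedy borrowing of Speer's
script algorithm~\cite{Speer}. Least solutions of inequalities with this
sign pattern go back to Cottle and Veinott~\cite{CV}, and integer programs
for sandpiles appear in~\cite{AVV,BL}. Two earlier works are especially
close. In \cite[Section 4.3]{GK15}, least action is combined with
$\MM^{-1}\ge0$ to prove one direction of the duality between critical and
superstable configurations for integer $\MM$. Nguyen and Tran~\cite{NT}
describe these configurations on digraphs as greatest and least elements,
taking the existence and uniqueness of critical configurations as known; see
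also \cite[Lemma 4.11]{BS}. Our contribution is to prove the extremal
description first, directly from the definitions, so that the same induction
supplies termination, existence and uniqueness for all three notions.

Section~\ref{sec:general} recalls the model and proves the lemma.
Sections~\ref{sec:critical}, \ref{sec:energy} and~\ref{sec:superstable}
deduce the three parts of the result. Section~\ref{sec:cases}, which is not
part of the proof, recovers some further known facts. No proof below relies
on a cited result.

\section{General Chip-Firing}\label{sec:general}

Inequalities between vectors or matrices, strict ones included, are required
to hold in every entry. We write $e_1,\dots,e_n$ for the standard basis of
$\R^n$ and $\one$ for their sum.

\begin{definition}
An invertible real $n\times n$ matrix $\MM$ is an \emph{$\MM$-matrix} if
$\MM_{ii}>0$ for all $i$, $\MM_{ij}\le0$ for $i\ne j$, and $\MM^{-1}\ge0$.
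We set $d=(\MM_{11},\dots,\MM_{nn})$.
\end{definition}

This is one of the equivalent forms of \cite[Definition 2.2]{GK}. Fix such
an $\MM$ and an invertible $n\times n$ integer matrix $\LL$, and put
$\NN=\LL\MM^{-1}$. A \emph{configuration} is a vector in $\Z^n$, and a
\emph{class} is a coset of $\LL\Z^n$ in $\Z^n$. The \emph{valid}
configurations are those in
\[
S^+=\{f\in\Z^n \mid \NN^{-1}f\ge0\}.
\]
Site $i$ \emph{can fire} at $f\in S^+$ if $f-\LL e_i\in S^+$, and
\emph{firing} it replaces $f$ by $f-\LL e_i$.

The results of~\cite{GK} are also stated for $R^+=\NN^{-1}S^+$, with $\MM$
in place of $\LL$ in the equivalence relation, the firing rule and the
energy. Since $\NN(x-\MM z)=\NN x-\LL z$ and $\MM^{-1}x=\LL^{-1}\NN x$, the
bijection $\NN\colon R^+\to S^+$ respects all three. Every theorem below
therefore holds for $R^+$ as well.

From now on, fix a class $C$ and write its elements as $f=\LL u$. Then $u$
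ranges over $\Lambda=\LL^{-1}C$, which is a translate of $\Z^n$, and firing
site $i$ replaces $u$ by $u-e_i$. In these coordinates,
\begin{align}
\LL u \text{ is valid} &\iff \MM u\ge0, \label{eq:valid}\\
\text{site $i$ can fire at a valid } \LL u &\iff (\MM u)_i\ge d_i.
\label{eq:fire}
\end{align}
The first line holds because $\NN^{-1}\LL=\MM$. The second holds because
subtracting $\MM e_i$ from $\MM u$ lowers the $i$th entry by $d_i$ and
lowers no other entry.

\begin{lemma}\label{lem:main}
Let $\Gamma$ be a translate of $\Z^n$ in $\R^n$, let $b\in\R^n$, and let
$\prec$ denote one of the relations $<$ and $\le$. Put
\[
W=\{w\in\Gamma \mid \MM w\prec b\}.
\]
Consider the following \emph{descent}. Start at any $u\in\Gamma$ with
$\MM u\ge b$. As long as $u\notin W$, choose any $i$ for which
$(\MM u)_i\prec b_i$ fails, and replace $u$ by $u-e_i$.

Then starting points exist, $W$ has a greatest element, and every descent
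stops at that element.
\end{lemma}

\begin{proof}
For $t\in\R$, round $t\,\MM^{-1}\one$ to a nearest point $u^{(t)}$ of
$\Gamma$. The rounding error is bounded, so $\MM u^{(t)}=t\one+O(1)$. Large
positive $t$ gives a starting point, and large negative $t$ shows that $W$
is non-empty.

Take any descent and any $w\in W$. We claim that the integer vector $z=u-w$
is non-negative throughout. At the start $\MM u\ge b\ge\MM w$, so
$z=\MM^{-1}(\MM u-\MM w)\ge0$. Suppose that $z\ge0$ and that $i$ is chosen.
The $i$th inequality holds for $w$ and fails for $u$, and the off-diagonal
entries of $\MM$ are non-positive, so
\[
0<(\MM z)_i\le \MM_{ii}z_i .
\]
Hence $z_i\ge1$ and $z-e_i\ge0$, which proves the claim.

Each step lowers the sum of the entries of $z$ by one, so the descent stops.
Its last point lies in $W$ and, by the claim, is at least every $w\in W$.
\end{proof}

\section{Criticality}\label{sec:critical}

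For $b=d$, the descent is the chip-firing process itself.

\begin{definition}
A valid configuration is \emph{stable} if no site can fire at it. It is
\emph{reachable} if it is obtained, by a finite sequence of firings within
$S^+$, from a valid configuration at which every site can fire. It is
\emph{critical} if it is stable and reachable.
\end{definition}

\begin{theorem}\label{thm:critical}
The class $C$ contains exactly one critical configuration. It is $\LL c$,
where $c$ is the greatest element of $\{u\in\Lambda \mid \MM u<d\}$.
\end{theorem}

\begin{proof}
In Lemma~\ref{lem:main}, take $\Gamma=\Lambda$, $b=d$ and the relation $<$.
By \eqref{eq:valid}, \eqref{eq:fire} and $d>0$, the starting points
correspond exactly to the valid configurations in $C$ at which every site
can fire. At a valid configuration, the permitted steps are exactly the
firings within $S^+$. So a descent stays valid, and it stops exactly when it
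becomes stable. As firing preserves classes, the critical configurations in
$C$ correspond exactly to the last points of descents. By the lemma,
descents exist and all of them stop at $c$.
\end{proof}

\begin{example}\label{ex:running}
We use the running example of~\cite{GK},
\[
\LL=\begin{pmatrix*}[r]2&-1&1\\-1&2&-1\\1&-1&2\end{pmatrix*},\qquad
\MM=\begin{pmatrix*}[r]3&-1&-1\\-1&3&-1\\-1&-1&3\end{pmatrix*}.
\]
The class of $(0,1,0)$ has $\Lambda=\frac14(1,3,1)+\Z^3$. Start at
$u=\frac14(17,19,17)$, where $\MM u=\frac14(15,23,15)\ge d$. Firing the
sites $2,1,3,2,1,3,2$ leads to $c=\frac14(9,7,9)$, where
$\MM c=\frac14(11,3,11)<d$. The critical configuration is $\LL c=(5,-1,5)$.
\end{example}

\section{Energy Minimization}\label{sec:energy}

The \emph{energy} of a configuration $f$ is $E(f)=\|\LL^{-1}f\|_2^2$, so
that $E(\LL u)=\|u\|_2^2$. By \eqref{eq:valid}, the valid configurations in
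$C$ correspond to the points of
\[
P=\{u\in\Lambda \mid \MM u\ge0\}.
\]

\begin{theorem}\label{thm:energy}
The set $P$ has a least element $s$, and $\LL s$ is the unique minimizer of
$E$ on $C\cap S^+$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:main}, the set $-P=\{w\in-\Lambda \mid \MM w\le0\}$ has a
greatest element, so $P$ has a least element $s$. Also
$s=\MM^{-1}(\MM s)\ge0$. Every other $u\in P$ satisfies $0\le s\le u$, and
hence $\|s\|_2^2<\|u\|_2^2$.
\end{proof}

\section{Superstability}\label{sec:superstable}

\begin{definition}
A valid configuration $f$ is \emph{superstable} if there is no non-zero
$z\in\Z^n_{\ge0}$ with $f-\LL z\in S^+$.
\end{definition}

\begin{theorem}\label{thm:SS}
The class $C$ contains exactly one superstable configuration, namely the
energy minimizer $\LL s$.
\end{theorem}

\begin{proof}
For $u\in P$, the definition says that $\LL u$ is superstable if and only if
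no other point of $P$ is at most $u$. Since $s$ is the least element of $P$,
this holds for $u=s$ and for no other $u$.
\end{proof}

Theorems~\ref{thm:critical}, \ref{thm:energy} and~\ref{thm:SS} together are
the main result of~\cite{GK}. In particular, there are $|\det\LL|$
configurations of each kind.

\begin{example}
Read in $\Lambda$, the descent behind Theorem~\ref{thm:energy} starts with
$\MM u\le0$ and adds $e_i$ whenever $(\MM u)_i<0$. In
Example~\ref{ex:running}, start at $u=-\frac14(3,5,3)$, where
$\MM u=-\frac14(1,9,1)$. The sites $2,1,3,2,1,3,2$ lead to
$s=\frac14(5,7,5)$, where $\MM s=\frac14(3,11,3)\ge0$. The superstable
configuration is $\LL s=(2,1,2)$.
\end{example}

\section{Special Cases}\label{sec:cases}

Theorem~\ref{thm:critical} gives a test for criticality that mirrors the
definition of superstability. For digraphs, this test is in~\cite{NT}.

\begin{proposition}\label{prop:test}
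Let $f\in\Z^n$ and $x=\NN^{-1}f$. Then
\begin{align*}
f \text{ is superstable} &\iff
  \{z\in\Z^n_{\ge0} \mid x-\MM z\ge0\}=\{0\},\\
f \text{ is critical} &\iff
  \{z\in\Z^n_{\ge0} \mid x+\MM z<d\}=\{0\}.
\end{align*}
\end{proposition}

\begin{proof}
The first line restates the definition. For the second, let $C$ be the class
of $f$. The condition says that $\LL^{-1}f$ is a maximal element of
$\{u\in\Lambda \mid \MM u<d\}$, and the only maximal element of this set is
its greatest element $c$.
\end{proof}

\subsection{The classical model $(\LL,\LL)$}
If $\LL$ is an $\MM$-matrix and $\MM=\LL$, then $x=f$. By integrality,
$f+\LL z<d$ is equivalent to $(d-\one-f)-\LL z\ge0$. So $f$ is critical if
and only if $d-\one-f$ is superstable, which is the duality of~\cite{GK15}.

\subsection{Fundamental parallelepipeds $(\LL,\I)$}
If $\MM=\I$, both conditions in Proposition~\ref{prop:test} reduce to
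$0\le x<\one$. The critical and the superstable configurations are therefore
both the integer points of $\LL[0,1)^n$, as in \cite[Section 6.2]{GK}.

\subsection{Integer $\MM$-matrices}
If $\MM$ has integer entries, neither condition changes when $x$ is replaced
by its entrywise floor. Hence $f$ is critical (resp.\ superstable) for
$(\LL,\MM)$ if and only if $\lfloor\MM\LL^{-1}f\rfloor$ is critical (resp.\
superstable) for $(\MM,\MM)$. This is a theorem of Cho, Dochtermann,
Inagaki, Oh, Snustad and Zacovic~\cite{Cho}.

\end{document}
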